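\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\corr}{corr}

\begin{document}

\title[The limit law for random harmonic polynomials]{On the number of zeros of random harmonic polynomials with i.i.d.\@ coefficients: the limit law}
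\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lundberg and Thomack showed that a harmonic polynomial $p(z)+\overline{q(z)}$ with $\deg p=\deg q=n$ and i.i.d.\@ complex Gaussian coefficients has asymptotically $\frac12 n\log n$ zeros on average. We determine the random number of zeros itself up to an error $o(n)$, for every nonconstant coefficient law of finite variance. In mean square it equals $\frac12 n\log n+(c_0+X_0)n+o(n)$. Here $c_0$ is an explicit universal constant, and $X_0$ is a nonconstant random variable, the renormalized angular length of the lemniscate of two independent random power series. This gives the limit law, the second term of the mean, and a variance asymptotic to a positive multiple of $n^2$. We obtain the corresponding result whenever $\deg q/\deg p$ stays bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $H(z)=p(z)+\ol{q(z)}$ be a harmonic polynomial, where $p$ and $q$ are analytic polynomials of degrees $n\ge m$. The degrees do not determine the number of zeros of $H$. Answering a question of Sheil-Small, Wilmshurst \cite{W} proved that there are at most $n^2$ zeros when $m<n$, and that this bound is attained when $m=n-1$. Li and Wei \cite{LiWei} began the study of the typical number of zeros. They derived a Kac-Rice formula for Gaussian coefficients and showed that the mean has order $n^{3/2}$ in the Kostlan model with $m=n$. Related Gaussian models were treated in \cite{LL} and \cite{TT}. These results concern the mean. As for fluctuations, the experiments in \cite{HLLM} led to the conjecture that the variance is quadratic in $n$ for the Kostlan model with $m=n$. The present paper describes the fluctuations in the Kac model, where the coefficients are identically distributed.

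\subsection{The number of zeros in the Kac model}

Let $A_k,B_k$, $k\ge0$, be independent copies of a complex random variable $\xi$, and put
\[
H(z)=p(z)+\ol{q(z)},\qquad p(z)=\sum_{k=0}^nA_kz^{n-k},\qquad q(z)=\sum_{k=0}^mB_kz^{m-k}.
\]
Numbering the coefficients from the top does not affect the law of $H$, and it allows convergence in $L^2$ as $n\to\infty$. Let $N_H(T)$ be the number of isolated zeros of $H$ in $T\subset\CC$, and let $N_{n,m}=N_H(\CC)$. We count isolated zeros because $H$ can vanish on a curve when $\xi$ has atoms.

\begin{thm}[Lundberg, Thomack \cite{LT}]\label{thm:LT}
If $\xi$ is a standard complex Gaussian, then $\EE N_{n,n}\sim\frac12n\log n$.
\end{thm}

It is conjectured in \cite{LT} that the same holds for all centered coefficients with positive variance and finite moments. Our main result identifies the next term, which is random. Consider the power series and lemniscates
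\[
P(w)=\sum_{k\ge0}A_kw^k,\qquad Q(w)=\sum_{k\ge0}B_kw^k,\qquad
\Gamma_d=\{|w|<1:|P(w)|=|w^dQ(w)|\}.
\]
The \emph{angular length} of $\Gamma_d$ in the disk of radius $r<1$ is
\[
\Theta_d(r)=\int_0^{2\pi}\#\{\rho\in(0,r]:\rho e^{i\theta}\in\Gamma_d\}\,d\theta .
\]
For real random variables $a,b$ write
\begin{equation}\label{eq:D}
D(a,b)=\tfrac12\sd(a)\sd(b)\bigl(1+\corr(a,b)^2\bigr),
\end{equation}
where $\sd$ is the standard deviation and $\corr$ the correlation. Let $\phi_\alpha(s)=D(x,|x|)$, where $x$ has density proportional to $e^{s|x|}$ on $[-\alpha,1]$, and let
\[
c_0=\lim_{T\to\infty}\Bigl(\int_{-\infty}^T\phi_1(s)\,ds+\frac12\log\frac4T\Bigr).
\]

\begin{thm}\label{thm:main}
Suppose that $\xi$ is not constant and $\EE|\xi|^2<\infty$. For every integer $d\ge0$ the limit
\[
X_d=\lim_{j\to\infty}\Bigl(\frac1\pi\Theta_d(r_j)-\frac12\log\frac{1+r_j}{1-r_j}\Bigr),\qquad r_j=\exp(-2^{-j}),
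\]
exists in $L^2$. The law of $X_d$ has support unbounded below, so $\Var X_d>0$. As $n\to\infty$,
\[
\frac{N_{n,n}}{n}-\frac12\log n\longrightarrow c_0+X_0\qquad\text{in }L^2 .
\]
In particular,
\[
\EE N_{n,n}=\tfrac12n\log n+(c_0+\EE X_0)\,n+o(n),\qquad \Var N_{n,n}\sim n^2\Var X_0 .
\]
\end{thm}

The conjecture of \cite{LT} is a consequence, together with the law of large numbers $N_{n,n}/(n\log n)\to\frac12$. The coefficients may be real or discrete, and they need not be centered. For Gaussian coefficients the proof also shows that $\EE X_0=0$.

\subsection{Unequal degrees}

For Gaussian coefficients, Thomack \cite{T} showed that $\EE N_{n,m}\sim n$ when $m$ is fixed. For $m=\alpha n$ with $0<\alpha<1$, Lu and Wang \cite{LuWang} addressed another conjecture of \cite{LT} by proving that $n\le\EE N_{n,m}\le C(\alpha)n$. The next theorem gives the exact constant and describes the passage from order $n$ to order $n\log n$.

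\begin{thm}\label{thm:unequal}
Let $\xi$ be as in Theorem \ref{thm:main}, let $m=m(n)\le n$, and put $d=n-m$. The following limits hold in $L^2$.
\begin{enumerate}
\item If $d=o(n)$, then $N_{n,m}/n-\frac12\log n-c_0-X_d\to0$.
\item As $d\to\infty$, $X_d+\frac12\log d$ tends to a constant $c_1$ that does not depend on $\xi$.
\item If $m/n\to\alpha\in(0,1)$, then $N_{n,m}/n\to\int_{\RR}\phi_\alpha(s)\,ds<\infty$.
\end{enumerate}
\end{thm}

Thus $N_{n,m}=\frac12n\log(n/d)+(c_0+c_1)n+o(n)$ when $1\ll d\ll n$. The fluctuations have order $n$ exactly when the difference of the degrees stays bounded.

\subsection{Comparison with real zeros of analytic polynomials}

Put $w=1/z$ and $\vartheta=\arg z$. Outside the unit disk, $|z|^{-n}H(z)$ is close to
\[
e^{in\vartheta}P(w)+\ol{e^{in\vartheta}w^dQ(w)} .
\]
Lundberg and Thomack point to these oscillating factors as the heuristic reason why most zeros lie outside the disk. The lemniscate makes their observation quantitative. The expression can vanish only on $\Gamma_d$, and along $\Gamma_d$ it vanishes about once each time $\vartheta$ changes by $\pi/n$.

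The number of real zeros of a real Kac polynomial also has a logarithmic mean. The next term of that mean depends on the coefficient law \cite{DNV}, \cite{LN}, and the fluctuations are Gaussian \cite{Maslova}, since all dyadic scales contribute equally to them. In the harmonic case the annulus at distance $\delta$ from the unit circle consists of about $1/\delta$ nearly independent pieces, so its contribution is nearly deterministic when $\delta$ is small. The fluctuations come from the region away from the circle.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} sets up the notation and three lemmas. In Section \ref{sec:main} we reduce the theorems to four propositions. Section \ref{sec:upper} proves moment bounds for local numbers of zeros. Jensen's formula does not apply to a harmonic map, so there we complexify and use resultants. Section \ref{sec:compare} compares general and Gaussian coefficients near the unit circle. Section \ref{sec:fixed} treats the region away from the circle and computes the Gaussian mean. Section \ref{sec:concl} lists some questions that remain open.

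\section{Preliminaries}\label{sec:prelim}

Throughout, $\xi$ is as in Theorem \ref{thm:main}, $n$ is large, and $\alpha_0n\le m\le n$ for a fixed $\alpha_0>0$. Positive constants $C,c$ may depend on the law of $\xi$, on $\alpha_0$, and on parameters described as fixed. They never depend on $n$, $m$ or $d=n-m$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and $\EE^G$ for the expectation when $\xi$ is replaced by a standard complex Gaussian.

Let $P_n,Q_m$ be the partial sums of $P,Q$, and put $V=w^dQ$ and $V_n=w^dQ_m$. Then $p(z)=z^nP_n(1/z)$ and $q(z)=z^nV_n(1/z)$. With $f^*(\zeta)=\ol{f(\ol\zeta)}$, define
\[
p_\pm=p\pm q,\qquad F_\pm(z,\zeta)=p_\pm(z)\pm p_\pm^*(\zeta).
\]
Then $H(z)=0$ if and only if $F_+(z,\ol z)=F_-(z,\ol z)=0$, and
\begin{equation}\label{eq:sumdiff}
F_++F_-=2\bigl(p(z)+q^*(\zeta)\bigr),\qquad F_+-F_-=2\bigl(q(z)+p^*(\zeta)\bigr).
\end{equation}

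Let $\xi'$ be an independent copy of $\xi$. Fix $c_\xi>0$ such that $c_\xi\le|\xi-\xi'|/2\le1/c_\xi$ with positive probability. On that event put $\mu=(\xi+\xi')/2$ and $b=(\xi-\xi')/2$. Otherwise put $\mu=\xi$ and $b=0$. If $\chi$ is an independent fair sign, then $\mu+\chi b$ has the law of $\xi$. So we may write the coefficients as
\begin{equation}\label{eq:bern}
\mu_k+\chi_kb_k,
\end{equation}
with i.i.d.\@ pairs $(\mu_k,b_k)$ and independent signs $\chi_k$. This is a simple Bernoulli decomposition in the sense of \cite{AGKW}.

\subsection{Preparatory lemmas}

The first lemma is a standard consequence of Jensen's formula and Harnack's inequality; see \cite[Lecture 11]{Levin}.

\begin{lemma}\label{lem:jensen}
Fix $0<\rho_1<\rho_2<\rho_3$ and let $K\ge1$. Suppose $f$ is holomorphic with $|f|\le e^K$ on $|w|<\rho_3$, and $|f(w_0)|\ge e^{-K}$ for some $|w_0|\le\rho_1$. Then $f$ has at most $CK$ zeros $y_i$ in $|w|\le\rho_2$, and $|f(w)|\ge e^{-CK}\prod_i|w-y_i|$ for $|w|\le\rho_1$.
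\end{lemma}

\begin{lemma}\label{lem:small}
Let $\xi_0,\dots,\xi_{2L-1}$ be independent copies of $\xi$, let $\alpha_k$ be constants with $|\alpha_k|\ge1$, and let $w=\rho e^{i\theta}$ with $\theta$ uniform. Let $a,a'$ be random variables such that $(\theta,a,a')$ is independent of $(\xi_k)$. Then
\[
\PP\Bigl(\Bigl|\,\bigl|a+\textstyle\sum_k\alpha_k\xi_kw^k\bigr|^2-a'\Bigr|\le e^{-L^2}\Bigr)\le C\max(1,\rho^{-1})\,e^{-cL}.
\]
\end{lemma}

\begin{proof}
We decouple as in \cite{CTV}. Call the event $E$, take independent copies $\xi_k'$, and split the indices into the blocks $k<L$ and $k\ge L$. By two applications of the Cauchy-Schwarz inequality, $\PP(E)^4$ is at most the probability that $E$ occurs for all four choices of primed or unprimed variables in the two blocks. In that case the alternating sum gives $|T(\theta)|\le4e^{-L^2}$. Here $T=2\Re(U_1\ol{U_2})$, and $U_1,U_2$ are the sums of $\alpha_k(\xi_k-\xi_k')w^k$ over the two blocks.

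With probability $1-2e^{-cL}$, each block contains an index with $|\xi_k-\xi_k'|\ge c_\xi$. All frequencies of $U_1\ol{U_2}$ are negative. So the $L^2$ norm of $T$ is at least that of $U_1\ol{U_2}$, which is at least the product of the geometric means of $|U_1|$ and $|U_2|$. By Mahler's inequality, each geometric mean is at least $2^{-L}$ times the largest Fourier coefficient. Hence $\sup|T|\ge c_\xi^2\,4^{-L}\min(1,\rho)^{3L}$.

A trigonometric polynomial with at most $4L$ terms satisfies $\sup|T|\le(C/|E'|)^{4L}\sup_{E'}|T|$ for every measurable set $E'$ \cite{Nazarov}. So $\{|T|\le4e^{-L^2}\}$ has measure at most $C\max(1,\rho^{-1})e^{-L/4}$.
\end{proof}

\begin{lemma}\label{lem:bezout}
We have $N_{n,m}\le n^2$. Suppose that $F_+,F_-$ have finitely many common zeros in a bidisk, $N'$ in number when counted with multiplicity. Then $H$ has at most $n^2-N'$ isolated zeros $z$ with $(z,\ol z)$ outside the bidisk.
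\end{lemma}

\begin{proof}
Let $F_0$ be the greatest common divisor of $F_+,F_-$, of degree $e$. It does not vanish in the bidisk. By B\'ezout's theorem, $F_+/F_0$ and $F_-/F_0$ have at most $(n-e)^2$ common zeros. Any other isolated zero of $H$ is an isolated real point of the curve $F_0=0$, hence a singular point of the reduced curve. There are at most $e^2$ of these, and $(n-e)^2+e^2\le n^2$.
\end{proof}

\subsection{Annuli and boxes}\label{sec:boxes}

Let $\delta_n$ be the power of $2$ in $[1/n,2/n)$. For each power of two $\delta\ge\delta_n$ we have the \emph{outer annulus} $\delta\le\log|z|<2\delta$ and the \emph{inner annulus} $-2\delta\le\log|z|<-\delta$, both of \emph{scale} $\delta$. The \emph{central annulus} $-\delta_n\le\log|z|<\delta_n$ has scale $\delta=2\delta_n$. These annuli partition $\CC\setminus\{0\}$. We parametrize boxes in an annulus $\cA$ by a half-open unit square $\BB$ centered at the origin of the $(x,y)$-plane.

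If $\cA$ is outer or central, let $\lambda_0=3/2$ or $\lambda_0=0$ respectively, and put
\[
\e=\frac1{n\delta},\qquad \lambda=x+i\e y,\qquad z=e^{\delta(\lambda_0+\lambda)+i\theta},\qquad\varphi=n\theta .
\]
Let $\bP(\lambda),\bQ(\lambda),\bV(\lambda)$ be the values of $\delta^{1/2}P_n$, $\delta^{1/2}Q_m$, $\delta^{1/2}V_n$ at $1/z$, and put
\begin{equation}\label{eq:box}
\cH_\theta(x,y)=\delta^{1/2}|z|^{-n}H(z)=e^{i(\varphi+y)}\bP(\lambda)+\ol{e^{i(\varphi+y)}\bV(\lambda)} .
\end{equation}
If $\cA$ is inner, put $\lambda_0=3/2$, $\lambda=x+iy$ and $z=e^{-\delta(\lambda_0+\lambda)-i\theta}$. Then let $\bP=\delta^{1/2}p(z)$, $\bQ=\delta^{1/2}q(z)$ and $\cH_\theta=\bP+\ol{\bQ}$.

Let $\nu(\theta)$ be the number of isolated zeros of $\cH_\theta$ in $\BB$, and let $Z(\cA)=\int_0^{2\pi}\nu(\theta)\,d\theta$. The boxes have angular width $1/n$ in the first case and $\delta$ in the second. Therefore
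\begin{equation}\label{eq:Z}
Z(\cA)=N_H(\cA)/n\quad(\cA\text{ outer or central}),\qquad Z(\cA)=\delta N_H(\cA)\quad(\cA\text{ inner}).
\end{equation}

For outer annuli we also allow \emph{the case $n=\infty$}. Here $d\ge0$ and the dyadic scale $\delta$ are arbitrary, $\e=0$, and \eqref{eq:box} is formed with the full series. The phase $\varphi$ is now a free parameter, and every integral in $\theta$ includes an average over $\varphi$. Each point where $|\bP(x)|=|\bV(x)|\ne0$ gives zeros spaced by $\pi$ in $y$. So $\pi Z(\cA)$ is the angular length of $\{|P|=|V|\}$ in $\{w:1/w\in\cA\}$.

When $n=\infty$ we allow, more generally,
\begin{equation}\label{eq:W}
V=w^dQ+W,\qquad |W(w)|\le C_0/|1-w|\quad(|w|<1),
\end{equation}
where $W$ is a deterministic polynomial and $C_0$ is fixed. Under $\EE^G$ we always take $W=0$. The term $W$ is needed only to show that $X_d$ is not constant.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:unequal}}\label{sec:main}

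The theorems follow from four propositions, which are proved in the next three sections.

\begin{prop}\label{prop:upper}
Fix $R>1$ and $r\ge1$.
\begin{enumerate}
\item Let $\cA\subset\{|z|\le R\}$ be outer or central, with $n\le\infty$, or inner with $\delta\le n^{-1/2}$. Then $\int\EE\,\nu(\theta)^r\,d\theta\le C\log^C(2+1/\delta)$.
\item We have $\|N_H(\{\log|z|\le-n^{-1/2}\})\|_r\le n^{1/2}\log^Cn$.
\item We have $\|N_H(\{|z|\ge3\})\|_r\le Cn$. For $n=\infty$, the angular length of $\{|P|=|V|\}$ in $|w|\le1/3$ has $L^r$ norm at most $C$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:compare}
There is a function $\beta$, with $\beta(\delta_*)\to0$ as $\delta_*\to0$, such that for small $\delta_*$
\[
\Bigl\|\sum_{\cA\in\mathcal F}\bigl(Z(\cA)-\EE^GZ(\cA)\bigr)\Bigr\|_2\le\beta(\delta_*).
\]
Here $\mathcal F$ is either a finite family of outer and central annuli of scales at most $\delta_*$, with $n\le\infty$, or a single inner annulus of scale at most $\min(\delta_*,n^{-1/2})$.
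\end{prop}

\begin{prop}\label{prop:fixed}
Fix $j$. As $n\to\infty$, uniformly in $m$,
\[
\bigl\|\tfrac1nN_H(\{|z|\ge1/r_j\})-\tfrac1\pi\Theta_d(r_j)\bigr\|_2\to0 .
\]
Moreover, $\|\Theta_d(r_j)\|_2\to0$ as $d\to\infty$.
\end{prop}

For $t\neq0$ define
\[
v=\frac1{4\sinh^2(t/2)},\qquad u_d=\frac{d^2}{4\cosh^2(dt/2)},\qquad
g_d(t)=\frac{v+2u_d}{2\cosh(dt/2)\sqrt{v+u_d}},
\]
and let $\gamma_d=\int_0^\infty(g_d-g_0)\,dt$.

\begin{prop}\label{prop:gauss}
\leavevmode
\begin{enumerate}
\item For fixed $d$ and $t_0>0$, $\frac1n\EE^GN_H(\{\log|z|^2\ge t_0\})\to\int_{t_0}^\infty g_d\,dt$.
\item If $d=o(n)$, then $\frac1n\EE^GN_{n,m}=\frac12\log n+c_0+\gamma_d+o(1)$.
\item If $m/n\to\alpha\in(0,1)$, then $\frac1n\EE^GN_{n,m}\to\int_\RR\phi_\alpha\,ds<\infty$.
\item As $d\to\infty$, $\gamma_d+\frac12\log d$ tends to a finite limit $c_1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:unequal}]
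Put $Y_{d,j}=\frac1\pi\bigl(\Theta_d(r_j)-\EE^G\Theta_d(r_j)\bigr)$. By Proposition \ref{prop:compare} with $n=\infty$, the variables $Y_{d,j}$ converge in $L^2$ to a limit $Y_d$, and $\|Y_d-Y_{d,j}\|_2\le\beta(2^{-j})$ for all $d$. The last assertion of Proposition \ref{prop:fixed}, applied to $\xi$ and to a Gaussian, then shows that $Y_d\to0$ in $L^2$ as $d\to\infty$.

By Propositions \ref{prop:fixed} and \ref{prop:gauss}(1), $\frac1\pi\EE^G\Theta_d(r_j)$ is the integral of $g_d$ over $t\ge2^{1-j}$. The integral of $g_0$ over this range is $\frac12\log\frac{1+r_j}{1-r_j}$. So the limit $X_d$ exists, and
\begin{equation}\label{eq:XY}
X_d=Y_d+\gamma_d .
\end{equation}

Now fix $j$ and split $\frac1n(N_{n,m}-\EE^GN_{n,m})$ according to the location of the zeros. All errors below are in $L^2$.
\begin{itemize}
\item The origin and the inner annuli of scale greater than $n^{-1/2}$ contribute $o(1)$, by Proposition \ref{prop:upper}(2).
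\item The other inner annuli contribute at most $\sum_\delta(n\delta)^{-1}\beta(n^{-1/2})=o(1)$, by \eqref{eq:Z} and Proposition \ref{prop:compare}.
\item The central annulus and the outer annuli in $|z|<1/r_j$ contribute at most $\beta(2^{-j})$.
\item The region $|z|\ge1/r_j$ contributes $Y_{d,j}+o(1)$, by Proposition \ref{prop:fixed} for $\xi$ and for a Gaussian.
\end{itemize}
Letting $n\to\infty$ and then $j\to\infty$, we obtain
\[
\sup_{\alpha_0n\le m\le n}\Bigl\|\frac{N_{n,m}-\EE^GN_{n,m}}n-Y_{n-m}\Bigr\|_2\longrightarrow0 .
\]
With \eqref{eq:XY} and Proposition \ref{prop:gauss}, this gives all the limits in both theorems.

It remains to show that $X_d$ is unbounded below. Fix a point $a$ in the support of $\xi$. The event $E_L$ that $|B_k-a|\le1/L$ for all $k<L$ has positive probability. Condition on $B_0,\dots,B_{L-1}$ in this event. Then $w^dQ=w^{d+L}\widetilde Q+W$, where $\widetilde Q$ is a copy of $Q$ and $W=w^d\sum_{k<L}B_kw^k$ satisfies \eqref{eq:W} with $C_0=2|a|+2$. Apply Proposition \ref{prop:compare} with $n=\infty$ to the small scales, and Proposition \ref{prop:upper} to the rest. This gives
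\[
\EE[\Theta_d(r_j)\mid E_L]=\EE^G\Theta_{d+L}(r_j)+O(1),
\]
uniformly in $j$ and $L$. Hence $\EE[X_d\mid E_L]=\gamma_{d+L}+O(1)$, which tends to $-\infty$ as $L\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:upper} (moment bounds)}\label{sec:upper}

In this section $\ell=\lceil\log^2n\rceil$, $\Lambda=\ell^8$, and $\sigma(z)=\max(1,|z|)^n$. By Lemma \ref{lem:bezout}, an event of probability $O(e^{-c\ell})$ contributes $o(1)$ to every moment of the number of zeros.

\subsection{Preparatory lemmas}

The first lemma is deterministic. The construction of the polydisk in its proof is due to Binyamini and Novikov; see \cite{BN} and \cite[Section 3]{B}. For the standard facts on areas of analytic curves, see \cite{Chirka}.

\begin{lemma}\label{lem:polydisk}
Let $K\ge2$, and let $F_1,F_2$ be holomorphic and bounded by $1$ on the ball $B(0,20)\subset\CC^2$. Suppose that $\sup_{B(0,1)}|F_1|\ge e^{-K}$, and that the subset $\{F_1=0,\ |F_2|\le e^{-K}\}$ of the curve $F_1=0$ has area at most $cK^{-2}$, where $c$ is a small absolute constant. Then $F_1,F_2$ have at most $CK^8$ common zeros in $B(0,1)$.
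\end{lemma}

\begin{proof}
By Jensen's formula in $\CC^2$, the curve $\mathcal C=\{F_1=0\}$ has area at most $CK$ in $B(0,5)$, counted with multiplicity. By Lelong's inequality, it has area at least $\pi\rho^2$ in each ball of radius $\rho$ centered on it. So $\mathcal C\cap B(0,4)$ is covered by $CK\rho^{-2}$ balls of radius $2\rho$.

Fix $a\in B(0,1)$. Consider the vectors $e_1$ with $1\le|e_1|\le2$ for which the circle $\{a+xe_1:|x|=1\}$ comes within $\rho$ of $\mathcal C$. They are covered by $CK\rho^{-2}$ tubes of volume $C\rho^3$. So for $\rho=c'/K$ we can choose $e_1$ whose circle stays farther than $\rho$ from $\mathcal C$. Take a unit vector $e_2\perp e_1$, and use the coordinates $a+xe_1+ye_2$.

For $|y|\le\rho$ the function $F_1$ has no zeros on $|x|=1$. It therefore has a constant number $k$ of zeros $x_i(y)$ in $|x|<1$. The area bound gives $k\pi\rho^2\le CK$, so $k\le CK^3$. The function $\cR(y)=\prod_iF_2(x_i(y),y)$ is holomorphic and bounded by $1$. Projection does not increase area, so the hypothesis gives a point $|y|<\rho/4$ where every factor exceeds $e^{-K}$ in modulus. By Lemma \ref{lem:jensen}, $\cR$ has at most $CKk\le CK^4$ zeros in $|y|\le\rho/2$. This bounds the number of common zeros in $B(a,\rho/2)$, and $CK^4$ such balls cover $B(0,1)$.
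\end{proof}

The next lemma supplies the area hypothesis. Its starting point is that exchanging a coefficient of $p$ with the corresponding coefficient of $q$ changes $F_-$ and leaves $F_+$ fixed.

\begin{lemma}\label{lem:generic}
Fix $R>1$. Let $\cB$ be the set of $\zeta$ with $|\zeta|\le R$ such that either $|p_+'(\zeta)|\le e^{-\Lambda}\sigma(\zeta)$, or some $z$ with $|z|\le R$ satisfies
\begin{equation}\label{eq:bad}
e^{-\ell^5}\le\sigma(z)/\sigma(\zeta)\le e^{\ell^5},\qquad F_+(z,\zeta)=0,\qquad|F_-(z,\zeta)|\le e^{-\Lambda}\sigma(\zeta).
\end{equation}
With probability $1-O(e^{-c\ell})$, all coefficients of $p$ and $q$ have modulus at most $e^\ell$, and $\cB$ has area at most $n^{-4}$.
\end{lemma}

\begin{proof}
The bound on the coefficients fails with probability $O(ne^{-2\ell})$. When it holds, $|p|,|p'|\le e^{2\ell}\sigma$ and $|q|\le e^{2\ell}\sigma^{m/n}$. By Fubini's theorem and Markov's inequality, it suffices to show that $\PP(\zeta\in\cB)\le Ce^{-c\ell}$ when $\zeta$ is uniform on a circle of radius $\rho\in[e^{-\ell},R]$.

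We apply Lemma \ref{lem:small} with $L=\ell^2$ and $a'=0$ to blocks of $2\ell^2$ consecutive coefficients. Using the lowest coefficients of $p$ if $\rho\le1$, and the highest if $\rho>1$, we get
\begin{equation}\label{eq:notsmall}
|p^*(\zeta)|,\ |p_+'(\zeta)|>e^{-2\ell^4}\sigma(\zeta)
\end{equation}
with probability $1-O(e^{-c\ell^2})$. It remains to consider \eqref{eq:bad}.

If $\rho^d\ge e^{2\ell^5}$, then \eqref{eq:bad} gives $|q(z)|\le e^{2\ell-\ell^5}\sigma(\zeta)$. By \eqref{eq:sumdiff}, this contradicts \eqref{eq:notsmall}. So assume $\rho^d<e^{2\ell^5}$. We choose disjoint blocks $I,I'$ of $\ell$ and $2\ell^2$ consecutive exponents as follows.
\begin{itemize}
\item If $\sigma(\zeta)\le e^{2\ell^5}$, let $I=\{1,\dots,\ell\}$ and let $I'$ lie just above $I$.
\item Otherwise let $I=\{m-\ell+1,\dots,m\}$ and let $I'$ lie just below $I$.
\end{itemize}
In both cases \eqref{eq:bad} implies $|z|^{\min I-1}\ge e^{-4\ell^5}\sigma(\zeta)$. Also, for any $a$ that does not depend on the coefficients of $q$ with exponents in $I'$, Lemma \ref{lem:small} gives
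\begin{equation}\label{eq:fresh}
\PP\bigl(|a+q^*(\zeta)|\le e^{-3\ell^5}\sigma(\zeta)\bigr)\le Ce^{-c\ell^2}.
\end{equation}

Let $t_k$ be the coefficient of $z^k$ in $p_-$. Call $k\in I$ \emph{active} if $|t_k|\ge c_\xi$. With probability $1-O(e^{-c\ell})$ there are at least $c\ell$ active indices. Condition on $\zeta$, on the unordered pair of coefficients of $p$ and $q$ at each active index, and on all other coefficients. This fixes $p_+$, and hence the roots of $F_+(\cdot,\zeta)$, of which there are at most $n$ by \eqref{eq:notsmall}. The active $t_k$ carry independent fair signs. The roots that satisfy \eqref{eq:bad} for at most one choice of signs contribute probability at most $n2^{-c\ell}$.

Suppose that a root $z$ satisfies \eqref{eq:bad} for the actual signs and also for another choice. Subtracting, we get $|g(z)-g^*(\zeta)|\le2e^{-\Lambda}\sigma(\zeta)$, where $g(z)=\sum c_kt_kz^k$ is a nonzero sum over active indices with $c_k\in\{0,\pm2\}$. Let $\tau=e^{-\ell^6}$. If $z$ is not within $\tau$ of a zero of $g'$, then
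\[
|g'(z)|\ge c_\xi\tau^\ell|z|^{\min I-1}\ge e^{-2\ell^7}\sigma(\zeta).
\]
A polynomial $f$ of degree at most $n$ has a zero within $n|f(z)/f'(z)|$ of $z$. So in this case $z$ is within $\tau$ of a zero of $g-g^*(\zeta)$.

Thus $z$ is within $\tau$ of a point $z'$ in a set of at most $2n3^\ell$ points, and this set depends only on $\zeta$ and on the coefficients with exponents in $I$. By \eqref{eq:sumdiff} and the bound on $p'$,
\[
|p(z')+q^*(\zeta)|\le\bigl(e^{-\Lambda}+C\tau e^{2\ell+\ell^5}\bigr)\sigma(\zeta)\le e^{-3\ell^5}\sigma(\zeta).
\]
By \eqref{eq:fresh}, the unconditional probability that this holds for some $z'$ is at most $Cn3^\ell e^{-c\ell^2}$.
\end{proof}

\begin{lemma}\label{lem:crude}
Fix $R>1$. With probability $1-O(e^{-c\ell})$, the disk $|z|\le1/2$ and every box of every annulus in $|z|\le R$ contain at most $\ell^C$ zeros of $H$ each.
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma \ref{lem:generic} with radius $2R$. Let $|z_0|\le R$. If $|z_0|\ge1$, put $\delta=\max(\log|z_0|,1/n)$ and
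\[
z=z_0e^{c(\delta x+iy/n)},\qquad\zeta=\ol{z_0}\,e^{c(\delta x-iy/n)},\qquad M=Ce^{2\ell}|z_0|^ne^{cn\delta x}.
\]
If $|z_0|<1$, put $\delta=\max(1-|z_0|,1/n)$ and
\[
z=z_0+c\delta(x+iy),\qquad\zeta=\ol{z_0}+c\delta(x-iy),\qquad M=Ce^{2\ell}.
\]
For small $c$, these are injective charts on $B(0,20)\subset\CC^2$ that distort areas by a factor at most $Cn^2$. On this ball $\sigma(z)$, $\sigma(\zeta)$ and $e^{-2\ell}|M|$ are comparable, and $|F_\pm/M|\le1$. We apply Lemma \ref{lem:polydisk} to $F_\pm/M$ with $K=2\Lambda$.

On the slice $\zeta=\ol{z_0}$ of $B(0,1)$, the variable $z$ covers a disk of radius $c/n$ about $z_0$. The concentric disk of half that radius is not contained in $\cB$. So Cauchy's estimate for $p_+'$ gives $\sup_{B(0,1)}|F_+/M|\ge e^{-K}$.

Next suppose $F_+=0$ and $|F_-/M|\le e^{-K}$ at $(z,\zeta)$. Then $\zeta\in\cB$. By the symmetry $(z,\zeta)\mapsto(\ol\zeta,\ol z)$, also $\ol z\in\cB$. By Wirtinger's theorem, the area of a piece of a complex curve is the sum of the areas of its two coordinate projections, counted with multiplicity. Here both multiplicities are at most $n$, since $p_+$ is not constant. So in the chart the set in question has area at most $Cn^2\cdot n\cdot n^{-4}\le cK^{-2}$.

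Hence the image of $B(0,1)$ contains at most $\ell^C$ common zeros. Each set in the statement is covered by the real points of boundedly many such images.
\end{proof}

\subsection{Proof of parts (1) and (2)}

The disk in (2) is covered by $\{|z|\le1/2\}$ and $Cn^{1/2}$ boxes. So (2) follows from Lemma \ref{lem:crude}. The same lemma gives (1) when $\log(2+1/\delta)\ge(\log n)^{1/6}$. In the remaining case $\cA$ is outer, and $\e\le n^{-1/2}$. Put
\[
h(x,y)=\bP(x+i\e y)\bP^*(x-i\e y)-\bV(x+i\e y)\bV^*(x-i\e y).
\]
This function vanishes at the real zeros of $\cH_\theta$. Let $C\log(2+1/\delta)\le t\le(\log n)^{1/5}$, with no upper limit if $n=\infty$. Consider the conditions
\begin{enumerate}
\item[(a)] $|\bP|,|\bV|\le e^t$ on $|\lambda|\le1.4$, and $|\bP(0)|,|h(0,0)|\ge e^{-t}$;
\item[(b)] $\bP$ has no zero within $e^{-t}$ of the segment $[-\frac12,\frac12]$.
\end{enumerate}
Let $\theta$ be uniform. By Markov's inequality and Lemma \ref{lem:small}, (a) fails with probability $O(e^{-c\sqrt t})$. Under (a), Lemma \ref{lem:jensen} shows that $\bP$ and $h(\cdot,0)$ have at most $Ct$ zeros in $|\lambda|\le1.2$. Changing $\theta$ translates $\lambda$ in the imaginary direction. So in any interval of length $\delta/4$, the angles satisfying (a) but not (b) have measure at most $Ct\delta e^{-t}$. Thus (a) and (b) hold with probability $1-O(e^{-c\sqrt t})$.

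\smallskip\noindent\textbf{Claim.} Under (a) and (b), $\nu(\theta)\le Ct$.\smallskip

For $n=\infty$ this follows from (a) alone. Let $n<\infty$. By Lemma \ref{lem:jensen}, $|\bP|\ge e^{-C_1t^2}$ within $e^{-t}/2$ of the segment. Let $U$ be the union of the disks of radius $\eta=e^{-(C_1+2)t^2}$ about the zeros of $h(\cdot,0)$. For $|x|\le1$ outside $U$, and $|y|\le3$, we have
\[
|h(x,0)|\ge e^{-Ct^3}>C\e e^{2t}\ge|h(x,y)-h(x,0)| .
\]
So every zero $(x_0,y_0)\in\BB$ of $\cH_\theta$ has $x_0$ in a component $U_0$ of $U$, whose diameter is at most $Ct\eta$. On $U_0\times\{|y-y_0|<2\}$, the holomorphic extension of $\cH_\theta$ equals
\[
2ia\sin(y-y_0)+O(te^t\eta),\qquad|a|=|\bP(x_0+i\e y_0)|\ge e^{-C_1t^2}.
\]
We deform $(h,\cH_\theta)$ linearly to $(h(x,0),2ia\sin(y-y_0))$. No zero crosses the boundary of this product domain. Hence the number of common zeros in the domain equals the number of zeros of $h(\cdot,0)$ in $U_0$. The domain contains all points of $\BB$ with $x\in U_0$, so summing over the components proves the Claim.

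The Claim gives $\PP(\nu(\theta)>Ct)\le Ce^{-c\sqrt t}$ in the stated range of $t$. For $n<\infty$ an event of probability $O(\exp(-c(\log n)^{1/10}))$ remains, and on it we use Lemma \ref{lem:crude}. This proves (1).

\subsection{Proof of part (3)}

For $n=\infty$, apply Lemma \ref{lem:jensen} to the holomorphic extension of $\rho\mapsto|P(\rho e^{i\theta})|^2-|V(\rho e^{i\theta})|^2$, and use Lemma \ref{lem:small} at $\rho=1/3$. The number of zeros in $(0,1/3]$ exceeds $Ct$ with probability $O(e^{-c\sqrt t})$, as required.

For finite $n$, the top coefficients may be nonzero but arbitrarily small, and the preceding arguments do not apply near infinity. Instead we show that nearly all of the $n^2$ complex solutions allowed by B\'ezout's theorem lie in a bounded region.

Let $S=P_n+V_n$ and $h_n=|P_n|^2-|V_n|^2$. Let $K$ be the least integer, greater than a large constant, such that $\sum_k(|A_k|+|B_k|)(2/3)^k\le e^K$ and
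\[
\operatorname{area}\{\tfrac13\le|w|\le\tfrac12:\min(|S|,|h_n|)\le e^{-K}\}\le K^{-3}.
\]
By Lemma \ref{lem:small}, $\PP(K>t)\le Ct^3e^{-c\sqrt t}$ for $t\le n$. We may therefore assume that $K\le\ell^2$, and that the conclusion of Lemma \ref{lem:generic} holds with $R=3$. It suffices to prove that
\begin{equation}\label{eq:infty}
N_H(\{|z|\ge3\})\le CK^4n .
\end{equation}

\emph{The resultant.} We have $|p_\pm(z)|\le e^K\max(|z|,3/2)^n$, and $S$ has at most $CK$ zeros in $|w|\le0.6$. So there are $u_1$ and $\tau=c/K$ such that, with $\cA_i=\{|\log|z|-u_1|\le i\tau\}$, the annulus $\cA_6$ lies in $2<|z|<3$ and contains no zero of $p_+(z)=z^nS(1/z)$. By Lemma \ref{lem:jensen} and Cauchy's estimates,
\begin{equation}\label{eq:pplus}
|p_+(z)|=|z|^ne^{O(K^2)},\qquad p_+'(z)/p_+(z)=n/z+O(K^3)\qquad(z\in\cA_4).
\end{equation}
Let $R_i=e^{u_1+i\tau}$. For $|\zeta|<R_3$, Rouch\'e's theorem shows that $F_+(\cdot,\zeta)$ has a constant number $n'\ge n-CK$ of roots $z_j$ in $|z|<R_4$. The function $\cR(\zeta)=\prod_jF_-(z_j,\zeta)$ is holomorphic. Its zeros count the common zeros of $F_\pm$ in the bidisk $|z|<R_4$, $|\zeta|<R_3$, with multiplicity.

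For $\zeta\in\cA_3$, the equality $|p_+(z_j)|=|p_+^*(\zeta)|$ forces $\log|z_j/\zeta|=O(K^2/n)$. Hence
\[
U(\zeta):=\log|\cR(\zeta)|-nn'\log|\zeta|-CK^2n\le0\qquad(\zeta\in\cA_3).
\]
By \eqref{eq:pplus}, the roots are simple and $c/n$-separated. So a disk of radius $\rho\ge1/n$ contains at most $CK^2n\rho$ of the points $w_j=1/z_j$.

\emph{A lower bound.} Call $\zeta\in\cA_1$ \emph{good} if $\zeta\notin\cB$ and $|h_n(1/\ol\zeta)|>e^{-K}$. For such $\zeta$, put
\[
f(w)=P_n(w)P_n^*(1/\zeta)-V_n(w)V_n^*(1/\zeta).
\]
Then $f(1/\ol\zeta)=h_n(1/\ol\zeta)$. By Lemma \ref{lem:jensen}, $|f(w)|\ge e^{-CK}\prod_i|w-y_i|$ on $|w|\le1/2$, with at most $CK$ points $y_i$. Since $p_+(z_j)=-p_+^*(\zeta)$,
\[
p_+^*(\zeta)F_-(z_j,\zeta)=2\bigl(p(z_j)p^*(\zeta)-q(z_j)q^*(\zeta)\bigr)=2z_j^n\zeta^nf(w_j).
\]
Thus $|F_-(z_j,\zeta)|=|\zeta|^ne^{O(K^2)}|f(w_j)|$. By the counting bound above, for each $i$ the sum of $\log^+(1/|w_j-y_i|)$ over those $j$ with $|w_j-y_i|\ge1/n$ is at most $CK^2n$. At most $CK^3$ of the $w_j$ are within $1/n$ of some $y_i$. For these we use $|F_-(z_j,\zeta)|\ge e^{-\Lambda}|\zeta|^n$, which holds because $\zeta\notin\cB$. Altogether $U(\zeta)\ge-CK^3n$ at every good point.

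\emph{Counting.} The points of $\cA_1$ that are not good have area $O(K^{-3})$. So, in the coordinate $\log\zeta$, every point of the circle $\log|\zeta|=u_1$ is within $\tau/2$ of a good point. Apply the sub-mean value inequality on disks of radius $2\tau$ about these good points. Since $U\le0$, the mean of $U$ over $\cA_1$ is at least $-CK^3n$.

Let $\mathfrak m(u)$ be the mean of $\log|\cR|$ on the circle $\log|\zeta|=u$. We have shown that $\mathfrak m(u_2)\ge nn'u_2-CK^3n$ for some $u_2$ with $|u_2-u_1|\le\tau$. On the other hand, $\mathfrak m(u)\le nn'u+CK^2n$ at $u=u_1-2\tau$. By Jensen's formula, the number of zeros of $\cR$ is at least the slope of $\mathfrak m$ between these two points. This slope is at least $nn'-CK^3n/\tau\ge n^2-CK^4n$. Now Lemma \ref{lem:bezout} gives \eqref{eq:infty}. \qed

\section{Proof of Proposition \ref{prop:compare} (comparison with the Gaussian model)}\label{sec:compare}

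We first replace the signs in \eqref{eq:bern} by Gaussians. This turns the number of zeros into a smooth function of the variables $\mu_k$, which we then truncate. The variance lost in truncation does no harm, because zeros are unchanged when $H$ is multiplied by a constant. Normalizing by truncated variances to obtain summable errors is a classical device \cite{FKK}.

\subsection{Preparatory lemmas}

Fix an annulus of small scale $\delta$. For an inner annulus, reverse the numbering of the coefficients. Then $\bP$ and $\bQ$ both have the form
\[
\delta^{1/2}\sum_k\xi_ke^{-k\delta(\lambda_0+\lambda)}e^{-ik\theta}.
\]
Apart from the term $W$, we have $\cH_\theta=a_1\bP(\lambda)+\ol{a_2\bQ(\lambda)}$. Here $a_1,a_2$ are deterministic, $|a_1|=1$ at real points, and both extend to bounded holomorphic functions on $|x|,|y|\le0.6$.

From now on, sums over $k$ run over the coefficients of both polynomials. For a coefficient sequence $\mu$, let $\cH_\theta[\mu]$ be the corresponding field without $W$, and let
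\[
M_\theta[\mu]=1+\sup_{|\lambda|\le1.3}(|\bP|+|\bQ|).
\]
On $|\lambda|\le1.4$, the $k$th coefficient contributes at most $|\mu_k|\omega_k$, where $\omega_k=C\delta^{1/2}e^{-k\delta/10}$.

Let $\Omega=\{\theta:|\sin\theta|\ge\delta^{1/4}\}$. The means and covariances of $\bP$ and $\bQ$ are geometric series. A series with phases $e^{ik\psi}$, where $\psi$ is at distance at least $c\delta^{1/4}$ from $2\pi\mathbb Z$, has sum $O(\delta^{-1/4})$. So for i.i.d.\@ coefficients with bounded second moment, and $\theta\in\Omega$, we have the following facts. By Cauchy's estimates they also hold for Taylor coefficients in $\lambda$ at $0$, and for first derivatives on $\BB$.
\begin{enumerate}
\item[(i)] The means of $\bP,\bQ$ are $O(\delta^{1/4})$, and their pseudo-covariances are $O(\delta^{3/4})$.
\item[(ii)] If $|\sin(\theta\pm\theta')|\ge\delta^{1/4}$, the covariances and pseudo-covariances between the angles $\theta$ and $\theta'$ are $O(\delta^{3/4})$.
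\item[(iii)] We have $\EE M_\theta^2\le C$. If the coefficients are bounded by $\delta^{-1/2}$, then every fixed moment of $M_\theta$ is bounded. This follows from Rosenthal's inequality and Cauchy's formula on $|\lambda|=1.4$.
\end{enumerate}

Let $G=(G_k)$ be i.i.d.\@ circular complex Gaussians of variance $\EE|b|^2$. Call a map \emph{$\eta$-stable} if all maps within $\eta$ of it in $C^1(\ol\BB)$ have the same number of zeros in $\BB$, all of them nondegenerate. The next lemma is a quantitative form of Bulinskaya's lemma, proved by a volume argument of the kind used in \cite{NS}.

\begin{lemma}\label{lem:stable}
Let $\mu$ be deterministic and $M=M_\theta[\mu]$. The probability that $\cH_\theta[\mu+G]$ is not $\eta$-stable is at most $CM^2\eta^{1/4}$. For fixed $r$, its number of zeros in $\BB$ has $L^r$ norm at most $C\log^2(2M)$.
\end{lemma}

\begin{proof}
Write $F=\cH_\theta[\mu+G]$ and assume $\eta$ is small. Outside an event of probability $C\eta^{1/4}$, the holomorphic extension of $F$, and hence its $C^2$ norm near $\BB$, is bounded by $M'=C(M+\eta^{-1/8})$. By homotopy, $F$ is $\eta$-stable unless one of the following occurs:
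\begin{itemize}
\item $|F|\le\eta$ at a point of $\partial\BB$;
\item $|F|\le\eta$ at a point of $\BB$ where the least singular value of $DF$ is at most $\eta$.
\end{itemize}
Let $E=\{|F|\le CM'\eta\}$. In the first case, $E$ has area at least $\eta^2$ in the $\eta$-neighborhood of $\partial\BB$. In the second, $E$ contains a rectangle with sides $\eta^{1/2}$ and $\eta$. The value of $F$ at each point has a bounded density, so each point lies in $E$ with probability at most $CM'^2\eta^2$. By Markov's inequality, the two cases have probabilities at most $CM'^2\eta$ and $CM'^2\eta^{1/2}$. This proves the first assertion.

When $F$ is $\eta$-stable and bounded as above, it has as many zeros in $\BB$ as its Taylor polynomial of degree $C\log(2M/\eta)$. Take $\eta=M^{-8}e^{-t}$ and apply B\'ezout's theorem. The number of zeros exceeds $C(\log(2M)+t)^2$ with probability at most $Ce^{-t/4}$.
\end{proof}

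Let $\cK_\theta[\mu]$ be the expected number of zeros of $\cH_\theta[\mu+G]$ in $\BB$, the expectation being over $G$. Put $\Phi[\mu]=\int_\Omega\cK_\theta[\mu]\,d\theta$.

\begin{lemma}\label{lem:signs}
For the random sequence $\mu$ in \eqref{eq:bern}, $\|Z(\cA)-\Phi[\mu]\|_2\le C\delta^c$.
\end{lemma}

\begin{proof}
Take $\theta,\theta'\in\Omega$ with $|\sin(\theta\pm\theta')|\ge\delta^{1/4}$, and condition on all $(\mu_k,b_k)$. Form $\bP,\bQ$ at both angles with the coefficients $\chi_kb_k$. Let $T\in\RR^J$ list the real and imaginary parts of their first $\lceil\log^2\delta\rceil$ Taylor coefficients. Define $T'$ in the same way, using $G$ at $\theta$ and an independent copy $G'$ at $\theta'$.

The entries of the conditional covariance matrix of $T$ are sums of independent terms of size $O(\omega_k^2)$. So they are within $O(\delta^{1/2})$ of their means in $L^2$. By (i) and (ii), these means are within $O(\delta^{3/4})$ of the covariances of $T'$.

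Let $\eta=\delta^{1/8}$. For a Borel set $E\subset\RR^J$, let $E^\eta$ be its $\eta$-neighborhood in the maximum norm. Mollifying with a product kernel gives a function between $1_E$ and $1_{E^\eta}$ whose partial derivatives of order $i\le3$ are $O(\eta^{-i})$. Lindeberg's replacement argument, followed by interpolation between the two Gaussian covariances, gives
\[
\PP(T\in E\mid\mu,b)\le\PP(T'\in E^\eta)+\Delta,\qquad
\EE\Delta\le CJ^3\eta^{-3}\delta^{1/2}+CJ^2\eta^{-2}\delta^{1/2}\le C\delta^{1/10},
\]
where $\Delta$ does not depend on $E$. By Strassen's theorem \cite{Strassen}, there is a coupling in which $|T-T'|_\infty\le\eta$ outside an event of conditional probability $\Delta$.

By (iii), the Taylor remainders are $O(\delta)$ in $C^1(\ol\BB)$ with probability $1-O(\delta)$. The term $W$ contributes $O(\delta^{1/4})$. So with probability $1-O(\delta^{1/10})$, the fields $\cH_\theta$ and $\cH_{\theta'}$ are within $C\eta$ of $\cH_\theta[\mu+G]$ and $\cH_{\theta'}[\mu+G']$. By Lemma \ref{lem:stable} and (iii), the corresponding numbers of zeros agree with probability $1-O(\delta^c)$.

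Given $\mu$, the two Gaussian counts are independent, with means $\cK_\theta[\mu]$ and $\cK_{\theta'}[\mu]$. They have bounded moments, again by Lemma \ref{lem:stable} and (iii). H\"older's inequality now gives
\[
\bigl|\EE\bigl[(\nu(\theta)-\cK_\theta[\mu])(\nu(\theta')-\cK_{\theta'}[\mu])\bigr]\bigr|
\le C\delta^c(1+\|\nu(\theta)\|_4)(1+\|\nu(\theta')\|_4).
\]
Integrate over these pairs and use Proposition \ref{prop:upper}(1). The excluded pairs and angles have measure $O(\delta^{1/4})$, so by the same proposition they also contribute $O(\delta^c)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\bv[\mu]=(\bP,\bP',\bQ,\bQ')(\lambda)\in\CC^4$. Then
\[
\cK_\theta[\mu]=\int_\BB\Xi_{\theta,x,y}(\bv[\mu])\,dx\,dy,
\]
where $\Xi$ is smooth and its derivatives in $\bv$ of order at most $3$ are bounded by $C(1+|\bv|)^2$.
\end{lemma}

\begin{proof}
Since $\delta$ is small and $m\delta\ge\alpha_0$, the eigenvalues of the covariance matrix of $\bv[G]$ lie between two positive constants. Let $\mathfrak g$ be the density of $\bv[G]$. The value of the field is $a_1v_1+\ol{a_2v_3}$, and its Jacobian determinant is a real quadratic form $\mathfrak q(v_1,\dots,v_4)$ with bounded coefficients. The field is smooth and Gaussian, with nondegenerate values, and almost surely it has no degenerate zeros. So the Kac-Rice formula \cite[Thm. 6.2]{AW} applies. It gives the stated identity with
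\[
\Xi(\bv)=\int_{\CC^3}|\mathfrak q(\mathbf u)|\,\mathfrak g(\mathbf u-\bv)\,du_2\,du_3\,du_4,\qquad u_1=-\ol{a_2u_3}/a_1 .
\]
All derivatives fall on $\mathfrak g$, which proves the bound.
\end{proof}

\subsection{Proof of the proposition}

We index the annuli of $\mathcal F$ by their scales $\delta\le\delta_*$, each of which occurs at most twice, and write $\Phi_\delta$ for $\Phi$. Let $\mu_k^\delta=\mu_k1_{\{|\mu_k|^2\delta\le1\}}$, and let $\mu_0$ denote one entry of $\mu$. Put
\[
\kappa=\EE\bigl[|\mu_0|^2\min(1,|\mu_0|\delta_*^{1/2})\bigr].
\]
Since $\EE|\mu_0|^2<\infty$, we have $\kappa\to0$ as $\delta_*\to0$. By Lemma \ref{lem:signs}, we may replace $\sum Z(\cA)$ by $\sum_\delta\Phi_\delta[\mu]$. Three estimates complete the proof.

\emph{Large coefficients.} Let $T=\sum_k|\mu_k-\mu_k^\delta|\omega_k$. Using Lemma \ref{lem:smooth} when $T\le1$ and Lemma \ref{lem:stable} when $T>1$, we get $|\cK_\theta[\mu]-\cK_\theta[\mu^\delta]|\le CM_\theta[\mu^\delta]^2T^{1/2}$. Hence
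\[
|\Phi_\delta[\mu]-\Phi_\delta[\mu^\delta]|\le CM_\delta\sum_kU_{\delta,k},\qquad
U_{\delta,k}=(|\mu_k|^2\delta)^{1/4}1_{\{|\mu_k|^2\delta>1\}}e^{-k\delta/20},
\]
where $M_\delta=\int_\Omega M_\theta[\mu^\delta]^2\,d\theta$. One truncated coefficient changes $M_\theta$ by $O(1)$. So by (iii), the moments of $M_\delta$ stay bounded after conditioning on any two coefficients. Put $U_k=\sum_\delta U_{\delta,k}$. These variables are independent, and expanding the square gives
\[
\Bigl\|\sum_\delta\bigl(\Phi_\delta[\mu]-\Phi_\delta[\mu^\delta]\bigr)\Bigr\|_2^2\le C\Bigl(\sum_k\EE U_k\Bigr)^2+C\sum_k\EE U_k^2 .
\]
In the next two sums $\delta$ runs over $|\mu_0|^{-2}<\delta\le\delta_*$, and the second bound uses Minkowski's inequality in $k$:
\[
\sum_k\EE U_k\le C\,\EE\sum_\delta\frac{(|\mu_0|^2\delta)^{1/4}}{\delta}\le C\kappa,\qquad
\sum_k\EE U_k^2\le C\,\EE\Bigl(\sum_\delta\frac{(|\mu_0|^2\delta)^{1/4}}{\delta^{1/2}}\Bigr)^2\le C\kappa .
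\]

\emph{The mean.} Fix $\theta\in\Omega$ and $(x,y)\in\BB$. In $\EE\,\Xi(\bv[\mu^\delta])$, replace the $\mu_k^\delta$ one at a time by Gaussians with the same first two moments. By Lemma \ref{lem:smooth} and (iii), the total error is at most $C\sum_k\omega_k^3(1+\EE|\mu_0^\delta|^3)$. By (i), a further error $O(\delta^{1/4})$ makes these Gaussians centered and circular.

After adding $G$, we then have a constant multiple of a standard Gaussian sequence. Its expected number of zeros is $\EE^G\nu(\theta)$, which is bounded by Lemma \ref{lem:stable}. Consequently
\[
\sum_\delta\bigl|\EE\Phi_\delta[\mu^\delta]-\EE^GZ(\cA)\bigr|\le C\sum_\delta\bigl(\delta^{1/4}+\delta^{1/2}\EE|\mu_0^\delta|^3\bigr)\le C(\delta_*^{1/4}+\kappa).
\]

\emph{The variance.} Let $\mu^{\delta,k}$ be $\mu^\delta$ with its $k$th entry set to zero. The Efron-Stein inequality \cite[Thm. 3.1]{BLM} gives
\[
\Var\sum_\delta\Phi_\delta[\mu^\delta]\le\sum_k\EE\Bigl(\sum_\delta\bigl(\Phi_\delta[\mu^\delta]-\Phi_\delta[\mu^{\delta,k}]\bigr)\Bigr)^2 .
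\]
Let $\nabla_k$ be the gradient in the $k$th coefficient. By Lemma \ref{lem:smooth},
\begin{align}
\Phi_\delta[\mu^\delta]-\Phi_\delta[\mu^{\delta,k}]&=\nabla_k\Phi_\delta[\mu^{\delta,k}]\cdot\mu_k^\delta+O\bigl(M_{\delta,k}|\mu_k^\delta|^2\omega_k^2\bigr),\label{eq:taylor}\\
\nabla_k\Phi_\delta[\mu^{\delta,k}]&=\nabla_k\Phi_\delta[\mu^\delta]+O\bigl(M_{\delta,k}|\mu_k^\delta|\omega_k^2\bigr),\notag
\end{align}
where $M_{\delta,k}$ is independent of $\mu_k$ and has bounded moments.

The derivative of $\bv$ in the $k$th coefficient is $e^{-ik\theta}$ times a vector of size $O(\delta^{1/2})$ that does not depend on $\theta$. Bessel's inequality in $\theta$ therefore gives
\[
\sum_k|\nabla_k\Phi_\delta[\mu^\delta]|^2\le C\delta\int_\Omega M_\theta[\mu^\delta]^4\,d\theta .
\]
Since $\sum_k\omega_k^4\le C\delta$, we obtain $\sum_k\EE|\nabla_k\Phi_\delta[\mu^{\delta,k}]|^2\le C\delta$. This gradient is independent of $\mu_k$. So by Minkowski's inequality, the linear terms in \eqref{eq:taylor} contribute at most $C(\sum_\delta\delta^{1/2})^2\le C\delta_*$ to the variance. The remainders contribute at most
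\[
C\,\EE\sum_k\Bigl(\sum_\delta|\mu_0^\delta|^2\omega_k^2\Bigr)^2\le C\,\EE\Bigl(\sum_\delta|\mu_0^\delta|^2\delta^{1/2}\Bigr)^2\le C\kappa .
\]
This proves the proposition, with $\beta(\delta_*)=C(\delta_*^c+\kappa^{1/2}+\kappa)$. \qed

\section{Proofs of Propositions \ref{prop:fixed} and \ref{prop:gauss}}\label{sec:fixed}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
By passing to subsequences, we may assume that $d$ is fixed or $d\to\infty$. By Proposition \ref{prop:upper} and its proof, the variables in the statement are bounded in $L^3$. So are the numbers of crossings of individual rays, as functions of the coefficients and the angle. It therefore suffices to prove convergence in probability.

Almost surely, $P$ has a finite order of vanishing at $0$, and almost every ray contains no other zero of $P$. On such a ray, $|P|>|V|$ for $0<|w|\le r_j$ once $d$ is large. This proves the last assertion of the proposition.

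\emph{A fixed outer annulus $\cA$.} If $d\to\infty$, then likewise $\nu(\theta)=0$ for large $n$ and almost every $\theta$. So $N_H(\cA)/n\to0$ in $L^2$.

Let $d$ be fixed. By Lemma \ref{lem:small}, almost surely $\Gamma_d$ is a real analytic curve that meets each of the two boundary circles in finitely many points. By Sard's theorem, almost every ray crosses $\Gamma_d$ in this annulus transversally, at interior points where $P\ne0$. Let $k(\theta)$ be the number of crossings.

For such $\theta$, the field \eqref{eq:box} with $n=\infty$ has $k(\theta)$ rows of nondegenerate zeros, spaced by $\pi$ in $y$. On any box of fixed length $L$ in the $y$ direction, the field for finite $n$ differs from the field with $n=\infty$ and $\varphi=n\theta$ by $o(1)$ in $C^1$. Therefore
\[
\limsup_{n\to\infty}\Bigl|\frac1L\sum_{i=0}^{L-1}\nu(\theta+i/n)-\frac{k(\theta)}\pi\Bigr|\le\frac{Ck(\theta)}L .
\]
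The integral in $\theta$ of the average on the left is $N_H(\cA)/n$. By uniform integrability, and then letting $L\to\infty$, we get $N_H(\cA)/n\to\frac1\pi\int k(\theta)\,d\theta$ in $L^2$.

\emph{A neighborhood of infinity.} For fixed $d$ we have $\Theta_d(\rho)\to0$ as $\rho\to0$. So it remains to show that, almost surely,
\begin{equation}\label{eq:nearinf}
\lim_{\rho\to0}\limsup_{n\to\infty}\frac1nN_H(\{|z|\ge1/\rho\})=0 .
\end{equation}
Suppose $d\to\infty$, or $d$ is fixed and $|(P/V)(0)|\ne1$. Then for large $n$ we have $|P_n|\ne|V_n|$ on a punctured disk that does not depend on $n$, and \eqref{eq:nearinf} follows.

Otherwise $P$ and $V$ vanish to the same order $k_0$, and $P/V$ is not constant. Near $0$, the logarithm of $(P_n/V_n)/(P/V)(0)$ is a fixed power of a conformal map, and these maps converge as $n\to\infty$. So near $0$ the set $\{|P_n|=|V_n|\}$ consists of a fixed number of arcs $w=te^{a_n(t)}$, $0<t<t_0$. Here $a_n\to a$ uniformly on a complex disk containing $[0,t_0]$. A point of such an arc gives a zero of $H$ exactly when
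\[
-2(n-k_0)\Im a_n(t)+\arg\bigl(P_nV_n/w^{2k_0}\bigr)\in\pi+2\pi\mathbb Z .
\]
After division by $n$, the derivative of the left side converges to $-2\Im a'(t)$, together with its holomorphic extension. Suppose $\Im a$ is not constant. By Hurwitz's theorem, the left side has boundedly many intervals of monotonicity. The arc then carries $O(nt_1+1)$ zeros with $t<t_1$, and \eqref{eq:nearinf} follows.

If $\Im a$ is constant, then $|P|=|V|$ along a ray. We show that this has probability zero. The directions of the arcs at $0$ are determined by $V$ and finitely many $A_k$. So, taking a countable union, we may fix $V$, finitely many $A_k$, and the angle $\theta$ of the ray. Write the remaining $A_k$ as in \eqref{eq:bern}, and condition on all $(\mu_k,b_k)$, with infinitely many $b_k\ne0$.

Suppose that a set of sign sequences of positive measure gives $|P|=|V|$ along the ray. Approximate this set by cylinder sets. We find three indices with $b_k\neq0$, and a sequence that stays in the set under all eight choices of these three signs. Second differences of $|P|^2$ then show that the three nonzero vectors $b_ke^{ik\theta}$ are pairwise orthogonal in the plane. This is impossible.
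\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $t=\log|z|^2$. The formula of Li and Wei \cite{LiWei} (see also \cite[Thm. 1.1]{LT}) states that the expected number of zeros per unit of $t$ is
\begin{equation}\label{eq:LW}
\frac{\mathsf r_1^2+\mathsf r_2^2-2\mathsf r_{12}^2}{\mathsf r_3^2\sqrt{(\mathsf r_1+\mathsf r_2)^2-4\mathsf r_{12}^2}} .
\end{equation}
Here, with $s_n(t)=\sum_{j=0}^ne^{jt}$,
\[
\mathsf r_3=s_n+s_m,\quad\mathsf r_{12}=s_n's_m',\quad\mathsf r_1=\mathsf r_3s_n''-(s_n')^2,\quad\mathsf r_2=\mathsf r_3s_m''-(s_m')^2 .
\]
Choose one of the $n+m+2$ terms $z^j$, $\ol z^{\,j}$ of $H$ with probability proportional to $e^{jt}$. Let $\iota=1$ if the term belongs to $p$ and $\iota=-1$ otherwise, and put $k=\iota j$. Then $\mathsf r_1,\mathsf r_2,\mathsf r_{12}$, divided by $\mathsf r_3^2$, are $\Var k^+$, $\Var k^-$ and $-\Cov(k^+,k^-)$. Since $k=k^+-k^-$ and $|k|=k^++k^-$, the expression \eqref{eq:LW} equals $D(k,|k|)$.

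For $t<0$ we have $D(k,|k|)\le\EE k^2\le Cv$. If $m/n\to\alpha\in(0,1]$ and $t=s/n$, then $n^{-2}D(k,|k|)\to\phi_\alpha(s)$, locally uniformly in $s$.

Now let $mt\ge1$. Write $|k|=n-Y$ if $\iota=1$, and $|k|=m-Y$ if $\iota=-1$. Given $\iota$, the variable $Y$ is truncated geometric, and $\EE Y^2\le Cv$. Its conditional variances are $v(1+O(e^{-mt/3}))$, and its two conditional means differ by $O(\sqrt v\,e^{-mt/3})$. Also $\PP(\iota=-1)/\PP(\iota=1)=e^{-dt}(1+O(e^{-mt}))$. Hence
\[
D(\iota,|k|)=g_d(t)\bigl(1+O(e^{-mt/3})\bigr).
\]
Since $u_d\le Cv$, we also have $\sd(|k|)\le C\sqrt v$ and $g_d\le Ce^{-dt/2}\sqrt v$. The definition \eqref{eq:D} implies $|D(a,b)-D(a',b)|\le C\sd(a-a')\sd(b)$. As $k=\frac{n+m}2\iota+\frac d2-\iota Y$, it follows that
\[
D(k,|k|)=\frac{n+m}2\,g_d(t)+O(v)\qquad(mt\ge1).
\]
This proves (1). Splitting the integral at $t=T/n$, for a large fixed $T$, we obtain
\begin{equation}\label{eq:split}
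\frac1n\EE^GN_{n,m}=\int_{-\infty}^T\phi_\alpha\,ds+\frac{n+m}{2n}\int_{T/n}^\infty g_d\,dt+O(1/T)+o(1).
\end{equation}
If $\alpha<1$, the second integral is $O(e^{-cT})+o(1)$ with $c=c(\alpha)>0$, which proves (3).

Let $d=o(n)$. The second integral is $O(\log(n/(d+1)))$, so its prefactor $1-\frac d{2n}$ may be replaced by $1$. For $t\le1/(d+1)$ we have $|g_d-g_0|\le Cd^2t$. Therefore
\[
\int_{T/n}^\infty g_d\,dt=\gamma_d+\int_{T/n}^\infty g_0\,dt+o(1)=\gamma_d+\frac12\log\frac{4n}T+o(1).
\]
The left side of \eqref{eq:split} does not depend on $T$. So the limit defining $c_0$ exists, and (2) holds.

Finally, as $d\to\infty$, $d^{-1}g_d(s/d)$ tends to a function $g_\infty(s)$, given by the formula for $g_1(s)$ with $v$ replaced by $s^{-2}$. The bounds above justify dominated convergence on $s\le1$ and on $s\ge1$. This gives (4), with
\[
c_1=\int_0^1\Bigl(g_\infty(s)-\frac1{2s}\Bigr)ds+\int_1^\infty g_\infty(s)\,ds-\log2 . \qedhere
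\]
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

\subsection*{The regime $m=o(n)$}
Our theorems do not cover this range. Since $\int_\RR\phi_0\,ds=1$, and in view of \cite{T}, we expect that $N_{n,m}/n\to1$ in $L^2$ for every $\xi$ as above. The main obstacle arises for very small $m$, because Lemma \ref{lem:generic} needs about $\log^4n$ coefficients of $q$.

\subsection*{The law of $X_0$}
We have shown that $X_0$ is not constant, but we do not know its distribution or its variance explicitly, even for Gaussian coefficients. The results of \cite{LN} on real zeros suggest that $\EE X_0$ depends on the law of $\xi$. We have not proved this.

\subsection*{Infinite variance}
The sums over scales in Section \ref{sec:compare} are controlled precisely by $\EE|\xi|^2$. It would be interesting to know whether finite variance is necessary for the tightness of $N_{n,n}/n-\frac12\log n$, and what replaces the constant $\frac12$ for stable coefficients.

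\end{document}
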